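# Helicity reversal and wave optics at any distance from a black hole lens

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole (BH) can reverse the helicity of the gravitational waves (GWs) that it lenses. We show that, for sources coupled to the radiative Weyl scalars of a Kerr BH, the reversed wave is an explicit integral over the sky of the preserved wave, at every frequency and source position. For a transverse quadrupole near a Schwarzschild BH, all amplification factors are then derivatives of a single potential. They are exact at any distance and angle, including the optical axis. We obtain the helicity-reversing counterpart of the point-mass amplification factor in closed form. At fixed frequency its error is $O(M\theta^3/r)$, uniformly in the source radius $r\ge4M$ and the observation angle $\theta$. Finally, the reversing differential cross section of a Schwarzschild BH never exceeds six times its Born value, and the total one never exceeds $4\pi M^2/3$.

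## I. Introduction

GW lensing is usually described by one complex amplification factor, which multiplies both polarizations. This description is incomplete when a binary merges close to a BH whose size is comparable to the wavelength. Such a lens absorbs part of the wave and converts another part into the opposite helicity.

Chan *et al.* [1] constructed polarization-dependent amplification factors for this problem, extending the low-frequency analysis of Ref. [2]. They treated the incident wave as plane and added an undeflected direct wave to the scattered one. Their series needs Cesàro summation, diverges on the optical axis, and does not reproduce the geometric optics limit of the point-mass lens (PL).

Later studies kept the distances finite and evaluated convergent mode sums numerically [3–5]. Closest to our setting, Santos and Vujeva [5] computed the amplification of a quadrupole source at rest near a Kerr BH, leaving polarization mixing for future work. For scalar waves, analytic corrections to the PL were derived in Ref. [6].

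More is known for plane waves. In each partial wave, the Teukolsky–Starobinsky identities fix the ratio of the two parity eigenvalues of the $S$ matrix [7,8]. This relation has been used to resum the helicity-flipping element of $\log S$ [9], and to obtain reversing Kerr amplitudes from preserving data [10]. It also explains why low multipoles dominate the reversal [11].

In this work we solve the helicity reversal problem at finite distance. Our main results are:

- the exact relation (8) between the two helicities, for any BH spin;
- the exact amplification factors (14);
- the closed form (19), with the uniform error bound (22);
- the frequency-independent bounds (28) and (29).

We are not aware of earlier finite-distance formulas or error bounds of this kind. The tools are established ones, chiefly Wald's adjoint method [12] and Hertz potentials [13]. Building a potential from a Coulomb wave has an electromagnetic precedent in Ref. [14].

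Section II recalls the PL. Section III derives the exact factors, Sec. IV compares them with the PL, and Sec. V discusses their scope. The appendices contain the radial estimates. We work in linear perturbation theory, with $G=c=1$.

## II. The weak-field amplification factor

Place a source of frequency $\omega>0$ at radius $r$ behind a lens of mass $M$. A distant observer lies at an angle $\theta$ from the forward axis. We define

$$
\eta=2M\omega,\qquad \rho=\omega(r-M),\qquad z=\sin^2\frac\theta2,\qquad y^2=\frac{(r-M)z}{M}.
$$

For $r\gg M$ and small $\theta$, $y$ is the usual impact parameter in Einstein radii, and $2\eta$ is the dimensionless frequency $\varpi$ of Ref. [1]. With phases referred to the lens, the PL factor [15] is

$$
\begin{aligned}
F_{\rm PL}&=\mathcal N\,{}_1F_1(1-i\eta;1;-i\eta y^2),\\
\mathcal N&=e^{\pi\eta/2-i\eta}\,\Gamma(1-i\eta)\,(2\eta^2/\rho)^{i\eta}.
\end{aligned}\tag{1}
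$$

Kummer's transformation gives the familiar form, up to a phase. Note that $\eta y^2=2\rho z$.

## III. Exact lensing in the strong field

### A. Sources of definite helicity

Consider a Kerr BH with $|a|<M$, in Boyer–Lindquist coordinates and the Kinnersley tetrad. We define a stress tensor through its coupling to a metric perturbation,

$$
\frac12\int T^{\mu\nu}h_{\mu\nu}={\rm Re}\int\left(\sigma\,\psi_0[h]+\sigma'\,\bar\psi_4[h]\right). \tag{2}
$$

Here $\sigma,\sigma'\propto e^{-i\omega t}$ are arbitrary distributions with compact spatial support outside the horizon. Since $\psi_0$ and $\psi_4$ are gauge invariant, $T^{\mu\nu}$ is exactly conserved.

At observer radius $r_{\rm O}\to\infty$, in direction $\mathbf n$ and at retarded time $u$, we write

$$
r_{\rm O}(h_+-ih_\times)=H_R(\mathbf n)e^{-i\omega u}+\overline{H_L(\mathbf n)}\,e^{i\omega u}. \tag{3}
$$

The left- and right-handed amplitudes $H_L$ and $H_R$ have spin weights $+2$ and $-2$. We will see that for $M=0$ the source $\sigma$ emits only $H_L$, and $\sigma'$ only $H_R$. Any $H_R$ generated by $\sigma$ is therefore helicity reversal by the lens. Sources of the opposite handedness follow by the reflection $\phi\to-\phi$, $a\to-a$.

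### B. Helicity reversal by the BH

Teukolsky's equation for $\psi_0=\mathsf T h$ expresses an operator identity $\mathsf{SE}=\mathsf{OT}$, where $\mathsf E$ is the self-adjoint linearized Einstein operator. Its adjoint is $\mathsf{ES}^\dagger=\mathsf T^\dagger\mathsf O^\dagger$ [12]. The stress tensor of $\sigma$ is $2\,{\rm Re}\,\mathsf T^\dagger\sigma$. Its field is thus $h\propto{\rm Re}\,\mathsf S^\dagger\Psi$, where

$$
\mathsf O^\dagger\Psi=\sigma
$$

is the $s=-2$ Teukolsky equation. We take the solution that is ingoing at the horizon and outgoing at infinity. It exists in every mode by real-frequency mode stability [16].

Outside the source, and up to a real normalization, this metric has [12,13]

$$
\begin{aligned}
(r-ia\cos\theta)^4\psi_4&=\tfrac18\left(\overline{\mathcal D\Psi}-12M\partial_t\Psi\right),\qquad
\mathcal D=\mathcal L_{-1}\mathcal L_0\mathcal L_1\mathcal L_2,\\
\mathcal L_k&=\partial_\theta+i\csc\theta\,\partial_\phi+ia\sin\theta\,\partial_t+k\cot\theta .
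\end{aligned}\tag{4}
$$

At infinity $\Psi\to r^3e^{-i\omega u}Z(\mathbf n)$ and $\psi_4\to\frac12\partial_u^2(h_+-ih_\times)$. Separating the two signs of frequency gives

$$
-4\omega^2H_L=\mathcal DZ,\qquad -4\omega^2H_R=12iM\omega Z. \tag{5}
$$

For $\sigma'$, the same construction yields an $s=+2$ potential $\Psi'\propto e^{i\omega t}$. With $\Delta=r^2-2Mr+a^2$, one now has [13]

$$
(r-ia\cos\theta)^4\psi_4\propto\Delta^2\Big(\partial_r-\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\Delta}\Big)^4\Delta^2\bar\Psi'.
$$

Only one sign of frequency appears, so the radiation of $\sigma'$ is never reversed.

It remains to eliminate $Z$ from Eq. (5). Let $\eth=-(\partial_\theta+i\csc\theta\,\partial_\phi-s\cot\theta)$ be the spin-raising operator. The spin of the BH enters $\mathcal L_k$ only through the term $a\omega\sin\theta$. Hence

$$
\mathcal D=e^{a\omega\cos\theta}\,\eth^4\,e^{-a\omega\cos\theta}. \tag{6}
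$$

Moreover, $\eth^4\,{}_{-2}Y_{\ell m}=D_\ell\,{}_2Y_{\ell m}$, with $D_\ell=(\ell-1)\ell(\ell+1)(\ell+2)\ge24$. So $\mathcal D$ is invertible.

To find the inverse, set $n=\ell-2$ and introduce the Wigner functions

$$
d^+_\ell=(1-z)^2P_n^{(0,4)}(1-2z),\qquad d^-_\ell=z^2P_n^{(4,0)}(1-2z).
$$

Each family is orthogonal on $0\le z\le1$, with squared norm $1/(2\ell+1)$. They satisfy ${}_{\pm2}Y_{\ell,-2}=\sqrt{(2\ell+1)/4\pi}\,d_\ell^\pm e^{-2i\phi}$. Rodrigues' formula and $n$ integrations by parts give

$$
z^2d_\ell^-=\frac{\partial_z^n[z^{n+4}(1-z)^n]}{n!},\qquad
\int_0^1 z\,d^-_\ell\,dz=\int_0^1z^3(1-z)^ndz=\frac6{D_\ell}. \tag{7}
$$

Let $\mathbf m=(\mathbf e_\theta+i\mathbf e_\phi)/\sqrt2$, and consider the bounded kernel

$$
\frac{(\bar{\mathbf m}\cdot\bar{\mathbf m}')^2}{12\pi(1-\mathbf n\cdot\mathbf n')}.
$$

It commutes with rotations, so it maps ${}_2Y_{\ell m}$ to $\kappa_\ell\,{}_{-2}Y_{\ell m}$ for some number $\kappa_\ell$. Take $m=2$ and put $\mathbf n$ at the north pole, with $\phi=0$. The kernel becomes $z'e^{-2i\phi'}/24\pi$, and $d\Omega'=2\,dz'd\phi'$. Equation (7) then gives $\kappa_\ell=1/D_\ell$, so this kernel inverts $\eth^4$.

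Combining this with Eqs. (5) and (6), the radiation of any source $\sigma$ obeys

$$
\boxed{\,H_R(\mathbf n)=\frac{iM\omega}{\pi}\int d\Omega'\,
\frac{(\bar{\mathbf m}\cdot\bar{\mathbf m}')^2}{1-\mathbf n\cdot\mathbf n'}\;
e^{\omega\,\mathbf a\cdot(\mathbf n-\mathbf n')}\,H_L(\mathbf n')\,} \tag{8}
$$

where $M\mathbf a$ is the angular momentum of the BH. The argument holds mode by mode. It passes to any sum of finite power because the integral operator is bounded on $L^2$.

The kernel contains no radial function and does not depend on the source position. Absorption and the light ring affect $H_R$ only through $H_L$.

As a check, insert an undeflected beam $H_L=\delta^2(\mathbf n-\mathbf n')$ and remove the factor $i\omega/2\pi$ that relates the $S$ matrix to the scattering amplitude. The result is $2M(\bar{\mathbf m}\cdot\bar{\mathbf m}')^2e^{\omega\mathbf a\cdot(\mathbf n-\mathbf n')}/(1-\mathbf n\cdot\mathbf n')$, the known exponential tree amplitude [17].

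### C. Amplification factors at the observer

We now set $a=0$, $f=1-2M/r$ and $r_*=r+2M\ln(r/2M-1)$. The source is at rest at radius $r>2M$ on the axis $\theta=\pi$. Its quadrupole moment is

$$
Q^{ij}={\rm Re}\,(Q\,\bar e^i\bar e^je^{-i\omega t}),\qquad \mathbf e=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2 .
$$

This describes a circular binary seen face-on from the lens. Superposing it with its mirror image gives any polarization of the wave sent toward the lens.

The quadrupole couples to the tidal field through $-\frac12\int Q^{ij}E_{ij}d\tau$. In the static frame, $E_{ij}\bar e^i\bar e^j=f\psi_0/4+\bar\psi_4/f$ and $d\tau=f^{1/2}dt$. The coupling is therefore of the form (2), with point sources $\sigma\propto f^{3/2}Q$ and $\sigma'\propto f^{-1/2}Q$. These generate the lobes of the emission pattern that point toward and away from the lens. Only $m=-2$ is excited, and we write

$$
H_L=Ae^{-2i\phi}\mathcal F,\qquad H_R=Ae^{-2i\phi}(\mathcal G+\mathcal E). \tag{9}
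$$

Here $\mathcal F$ and $\mathcal G$ are the preserved and reversed parts of the inward lobe, and $\mathcal E$ is the outward lobe. The constant $A\propto Q\omega^2f^{-1/2}e^{i\omega r_*}$ is the flat-space axial amplitude at the local frequency, multiplied by $f^{1/2}e^{i\omega r_*}$.

Let $X_\ell$ be the horizon-ingoing solution of the Regge–Wheeler equation, with $L=\ell(\ell+1)$:

$$
\begin{aligned}
&\partial_{r_*}^2X_\ell=(V-\omega^2)X_\ell,\qquad V=f\Big(\frac L{r^2}-\frac{6M}{r^3}\Big),\\
&X_\ell\to(-1)^{\ell+1}e^{-i\omega r_*}+S_\ell e^{i\omega r_*}\quad(r\to\infty).
\end{aligned}\tag{10}
$$

The Chandrasekhar transformation and the radial Teukolsky–Starobinsky identity [7] give the ingoing solutions for $s=-2$ and $s=+2$:

$$
R_\ell=r^2f^2e^{-i\omega r_*}\partial_r^2\big(re^{i\omega r_*}X_\ell\big),\qquad
\tilde R_\ell=\frac{e^{i\omega r_*}}{(2\omega)^4}\,\partial_r^4\big(e^{-i\omega r_*}R_\ell\big).
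$$

Expanding Eq. (10) through order $r^{-2}$ shows that both have incoming part $B_\ell e^{-i\omega r_*}/r$, where $B_\ell=(-1)^\ell(D_\ell-6i\eta)/4\omega^2$.

The Green function of the spin-$s$ radial equation weights a point source by $\Delta^s$ times the ingoing solution, divided by $2i\omega B_\ell$. For $\sigma'$ there is an extra factor $r^{-4}$, because the adjoint equation is solved by $r^4\Psi'$. The outgoing amplitudes of the two potentials are consequently proportional to

$$
\frac{Q}{f^{1/2}r^4}\sum_\ell(-1)^\ell(2\ell+1)\frac{R_\ell}{B_\ell}d^-_\ell,\qquad
Qf^{3/2}\sum_\ell(-1)^\ell(2\ell+1)\frac{\tilde R_\ell}{B_\ell}d^-_\ell, \tag{11}
$$

with constants independent of $M$ and $r$. Both can be expressed through

$$
\mathcal W(r,z)=\frac{z^2}{2i\omega r}\sum_{\ell\ge2}\frac{2\ell+1}{D_\ell}\,c_\ell(r)\,d^-_\ell(z), \tag{12}
$$

$$
c_\ell=-\frac{D_\ell}{D_\ell-6i\eta}\,\frac{e^{-i\omega r_*}}{4\omega^2}
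\Big[VX_\ell+2\Big(i\omega+\frac{r-3M}{r^2}\Big)(\partial_{r_*}+i\omega)X_\ell\Big]. \tag{13}
$$

The bracket in Eq. (13) equals $R_\ell/r^3$.

Applying $\eth$ four times gives $\eth^4(e^{-2i\phi}z^{-2}\mathcal W)=e^{-2i\phi}(1-z)^2\partial_z^4\mathcal W$. Equations (5) and (11) then yield

$$
\boxed{\;\mathcal F=(1-z)^2\partial_z^4\mathcal W,\qquad
\mathcal G=\frac{12iM\omega}{z^2}\,\mathcal W,\qquad
\mathcal E=\frac{f^2}{z^2}\,\partial_r^4(r^4\mathcal W).\;} \tag{14}
$$

We fixed the two constants in Eq. (11) at $M=0$. There Appendix A gives $\mathcal W=z^4\,{}_1F_1(1;5;-2i\omega rz)/24$. Hence $\mathcal F=(1-z)^2e^{-2i\omega rz}$ and $\mathcal E=z^2e^{-2i\omega rz}$, which is the quadrupole formula.

At each $r>2M$, the coefficients $c_\ell$ decay exponentially in $\ell$ (Appendix B). Derivatives cost only powers of $\ell$. All three series therefore converge absolutely and uniformly on the whole sky.

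Because $\mathcal W=O(z^4)$, integrating the first of Eqs. (14) gives

$$
\mathcal G(z)=\frac{2iM\omega}{z^2}\int_0^z\frac{(z-z')^3}{(1-z')^2}\,\mathcal F(z')\,dz'. \tag{15}
$$

In particular,

$$
\mathcal G=\frac{iM\omega}{32}\,\theta^4\,\mathcal F(0)+O(\theta^6) \tag{16}
$$

at every frequency and every source radius.

Finally, measure linear polarizations relative to the source–lens–observer plane. Adding the mirror-image source shows that

$$
h_+\ \text{is multiplied by}\ \mathcal F+\mathcal G+\mathcal E,\qquad
h_\times\ \text{is multiplied by}\ \mathcal F-\mathcal G-\mathcal E. \tag{17}
$$

There are no off-diagonal terms in this basis. The mixing term proportional to $\sin2\phi$ in Ref. [1] can thus be removed by a choice of axes, whereas our $\mathcal G$ cannot.

## IV. Comparison with the point-mass lens

### A. Closed-form factors

We compare $\mathcal W$ with the potential whose fourth $z$ derivative is the PL factor,

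$$
\mathcal W_0=\frac{\mathcal Nz^4}{24}\,{}_1F_1(1-i\eta;5;-2i\rho z). \tag{18}
$$

It gives $\mathcal F_0=\cos^4(\theta/2)\,F_{\rm PL}$ and

$$
\boxed{\;\mathcal G_0=\frac{iM\omega}{2}\,\sin^4\frac\theta2\;\mathcal N\,{}_1F_1(1-i\eta;5;-i\eta y^2).\;} \tag{19}
$$

The difference $\mathcal W-\mathcal W_0$ is a series of the form (12), with coefficients $\delta_\ell$ in place of $c_\ell$. From now on, $C$ and $c$ denote positive constants that depend only on $\eta$. Appendix B proves that, for all $r\ge4M$ and $N\ge2$,

$$
\begin{aligned}
&\sum_{N\le\ell<2N}\big(|c_\ell|^2+\ell^2|\delta_\ell|^2\big)\le CN,\\
&|c_\ell|+|\delta_\ell|\le Ce^{-c\ell}\quad\text{for }\ell\ge2\rho+\eta .
\end{aligned}\tag{20}
$$

We also have

$$
|d_\ell^-|\le\min(1,\,D_\ell z^2/24). \tag{21}
$$

The first bound holds because $d^-_\ell$ is an entry of a unitary matrix. The second holds because $|P_n^{(4,0)}|$ is largest at argument $1$ [18, Theorem 7.32.1].

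By Eq. (20) and the Cauchy–Schwarz inequality, $\sum|\delta_\ell|\le C$ on each block $N\le\ell<2N$. That block contributes at most $C(M/r)\min(Nz^2,N^{-3})$ to

$$
\mathcal G-\mathcal G_0=\frac{6M}{r}\sum_\ell\frac{2\ell+1}{D_\ell}\,\delta_\ell\,d^-_\ell .
$$

Summing over $N=2,4,8,\dots$ gives two geometric series that meet at $N\sim z^{-1/2}$. Therefore

$$
\boxed{\;|\mathcal G-\mathcal G_0|\le C\,\frac Mr\,\sin^3\frac\theta2
\qquad(r\ge4M,\ 0\le\theta\le\pi).\;} \tag{22}
$$

No expansion in $M\omega$ has been made. At fixed $y>0$, $\mathcal G_0$ is of order $(M/r)^2$, while the error is $O((M/r)^{5/2})$. At large $y$, $|\mathcal G_0|$ is of order $Mz/r$, so the relative error is $O(\theta)$.

For the preserved wave, $\mathcal F-\mathcal F_0=(2i\omega r)^{-1}\sum(2\ell+1)\delta_\ell d^+_\ell$. Each block contributes at most $C(M/r)^2$ to its squared norm, and $O(\ln(r/M))$ blocks precede the exponential decay. Thus

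$$
\int_0^1|\mathcal F-\mathcal F_0|^2dz\le C\Big(\frac Mr\Big)^2\ln\frac rM. \tag{23}
$$

A bounded range of $y$ has width $O(M/r)$ in $z$. The exact factor therefore converges in mean square to the PL diffraction pattern on any such range.

At $y\sim1$ the outward lobe is of the same order as $\mathcal G$, so a template for $H_R$ needs it too. Equation (14) gives the exact relation $12iM\omega\,\mathcal E=f^2\partial_r^4(r^4\mathcal G)$. Replacing $r^4\mathcal G$ by $(r-M)^4\mathcal G_0$ and using Eq. (A3) gives

$$
\mathcal E_0=\frac{(1-i\eta)_4}{24}\,f^2z^2\,\mathcal N\,{}_1F_1(5-i\eta;5;-i\eta y^2), \tag{24}
$$

where $(x)_k$ is the rising factorial.

To estimate the error, average over $r_0<r<2r_0$ at fixed $\theta$, with $r_0\ge4M$ and a fixed smooth, compactly supported weight in $r/r_0$. Move the four derivatives onto the weight. Equation (22) and the bound $|\mathcal G_0|\le CMz/r$, which follows from the large-argument behavior of ${}_1F_1$, give

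$$
\langle\mathcal E-\mathcal E_0\rangle=O\big(Mz^{3/2}/r_0+M^2z/r_0^2\big).
$$

### B. Distant sources

As $r\to\infty$, Eq. (13) gives $c_\ell\to s_\ell=D_\ell S_\ell/(D_\ell-6i\eta)$. The first bound in Eq. (20) lets us take this limit term by term in $\mathcal G$:

$$
r\mathcal G\to g(\theta)=6M\sum_{\ell\ge2}\frac{2\ell+1}{D_\ell}\,s_\ell\,d^-_\ell . \tag{25}
$$

This is the standard helicity-reversing scattering amplitude [8]. Indeed, the even-parity eigenvalue is $S_\ell(D_\ell+6i\eta)/(D_\ell-6i\eta)$, so $6i\eta s_\ell/D_\ell$ is half the difference of the two eigenvalues.

Since Eq. (22) is uniform in $r$, it survives the limit. Using ${}_1F_1(1-i\eta;5;-ix)\sim24(ix)^{-1+i\eta}/\Gamma(4+i\eta)$, we find

$$
g=6Me^{-i\eta}(2\eta)^{2i\eta}\,\frac{\Gamma(1-i\eta)}{\Gamma(4+i\eta)}\,z^{1+i\eta}+O(M\theta^3).
$$

At any fixed frequency, the small-angle cross section is thus

$$
\frac{d\sigma_{\rm rev}}{d\Omega}=\frac{36M^2\sin^4(\theta/2)}{(1+\eta^2)(4+\eta^2)(9+\eta^2)}\,[1+O(\theta)]. \tag{26}
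$$

For $\eta\to0$, the leading term becomes the Born value $M^2\sin^4(\theta/2)$.

### C. Size of the mixing

For $a=0$, the operator in Eq. (8) has singular values $12M\omega/D_\ell$. The reversed and preserved powers of any source $\sigma$, at any position, therefore satisfy

$$
P_{\rm rev}\le(M\omega/2)^2\,P_{\rm pres}. \tag{27}
$$

Equality holds for a pure $\ell=2$ source.

For distant sources there are bounds that do not depend on frequency. Flux conservation in Eq. (10) gives $|s_\ell|\le|S_\ell|\le1$. By Eq. (7), setting every $s_\ell=1$ in Eq. (25) gives $g=Mz$. Orthogonality then implies

$$
\sigma_{\rm rev}\le4\pi M^2\int_0^1z^2dz=\frac{4\pi M^2}{3}. \tag{28}
$$

This bound is sharp, because $s_\ell\to1$ as $\omega\to0$.

For a pointwise bound, split Eq. (25) after $\ell=N\ge1$ and use Eq. (21). Set $k=N(N+2)$ and $k_*=\sqrt{24}/z$. We have $\sum_{\ell=2}^N(2\ell+1)=k-3$, and the telescoping sum $\sum_{\ell>N}(2\ell+1)/D_\ell=1/k$. Hence

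$$
\frac{|g|}{6M}\le\frac{z^2(k-3)}{24}+\frac1k
=\frac z{\sqrt6}+\frac{z^2}{24}\Big[\frac{(k-k_*)^2}{k}-3\Big].
$$

The intervals $[k-\sqrt{3k},\,k+\sqrt{3k}]$ cover the positive axis. The first is $[0,6]$, and consecutive ones overlap because their centers differ by $2N+3\le\sqrt3\,(2N+1)$. We can therefore choose $N$ so that the bracket is nonpositive, which gives

$$
|g(\theta)|\le\sqrt6\,M\sin^2\frac\theta2\qquad\text{for all }\omega\text{ and }\theta. \tag{29}
$$

The configuration of Ref. [1] has $r=100M$ and $\theta=\pi/6$. In the plane-wave approximation used there, the reversed amplitude is at most $0.17\%$ of the unlensed one, at every frequency.

## V. Discussion

We have shown that the helicity-reversed wave produced by a BH lens is fixed by the preserved wave, through an elementary kernel. For a Schwarzschild lens, the factors (14) remove the plane-wave approximation, the undeflected direct wave and the restriction to large angles of Ref. [1]. They require only one Regge–Wheeler solution per multipole. For distant sources at small angles, Eq. (19) adds helicity reversal to a PL template at the cost of one more hypergeometric function.

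The results have the following limits. The explicit factors describe a quadrupole at rest and transverse to the source–lens axis. Its other components feel tidal forces or torques and need a dynamical source model. The constant in Eq. (22) depends on $M\omega$, and we have not evaluated it, so close sources should be treated with the exact series. The error estimate is pointwise for $\mathcal G$, in mean square for $\mathcal F$, and holds after averaging for $\mathcal E$. Equation (8) applies at any subextremal spin, but the closed forms are established only for $a=0$.

## Appendix A: Multipoles of the closed form

Project Eq. (18) on the Jacobi polynomials using Eq. (7), and integrate by parts $n$ times. The remaining integral is

$$
\int_0^1z^{n+4}(1-z)^n\,{}_1F_1(\alpha;n+5;xz)\,dz=\frac{(n+4)!\,n!}{(2n+5)!}\,{}_1F_1(\alpha;2n+6;x).
$$

It follows that $\mathcal W_0$ has the form (12), with coefficients $(\omega r/\rho)c^0_\ell$, where

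$$
c_\ell^0=D_\ell\,\mathcal N\,\frac{(1-i\eta)_{\ell-2}}{(2\ell+1)!}\,(2i\rho)^{\ell-1}\,{}_1F_1(\ell-1-i\eta;2\ell+2;-2i\rho). \tag{A1}
$$

Thus $\delta_\ell=c_\ell-(\omega r/\rho)c_\ell^0$.

Define $\chi=\rho+\eta/2+\eta\ln(\rho/\eta)$, so that $\omega r_*=\chi+O(1/\rho)$. The Coulomb equation

$$
\partial_\rho^2v+(1+2\eta/\rho-L/\rho^2)v=0
$$

has the regular solution

$$
v^0_\ell=e^{(\pi-i)\eta/2}(2\eta)^{i\eta}\,\frac{\Gamma(\ell+1-i\eta)}{(2\ell+1)!}\,(2i\rho)^{\ell+1}e^{i\rho}\,{}_1F_1(\ell+1-i\eta;2\ell+2;-2i\rho). \tag{A2}
$$

Its incoming part is $(-1)^{\ell+1}e^{-i\chi}$, as in Eq. (10).

Termwise differentiation gives

$$
\partial_x^k\big[x^{\alpha+k-1}{}_1F_1(\alpha;\beta;x)\big]=(\alpha)_k\,x^{\alpha-1}{}_1F_1(\alpha+k;\beta;x). \tag{A3}
$$

Apply this to $\rho e^{i\chi}v_\ell^0$ after Kummer's transformation, with $k=2$, $\alpha=\ell+1+i\eta$ and $x=2i\rho$. The result is

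$$
\begin{aligned}
c^0_\ell&=-\frac{D_\ell}{D^0_\ell}\,\frac{e^{-2i\chi}}{4\rho}\,\partial_\rho^2\big(\rho e^{i\chi}v^0_\ell\big),\\
D_\ell^0&=(\ell-1-i\eta)(\ell-i\eta)(\ell+1+i\eta)(\ell+2+i\eta).
\end{aligned}\tag{A4}
$$

For $M=0$ this coincides with Eq. (13), so $\mathcal W=\mathcal W_0$ in flat space.

## Appendix B: Uniform control of the multipolar sum

We prove Eq. (20). For each fixed $\ell$, Eqs. (13) and (A4) show that $c_\ell$ and $c_\ell^0$ are bounded on $r\ge4M$. It is therefore enough to treat large $\ell$.

Set $\nu=\sqrt{L+\eta^2}-\eta$ and $x=\rho/\nu$. The function $v_\ell=f^{1/2}X_\ell$ satisfies

$$
\partial_\rho^2v_\ell+\Big[1+\frac{2\eta}\rho-\frac L{\rho^2}+O(\rho^{-2}+L\rho^{-4})\Big]v_\ell=0 .
$$

On $x\ge1/4$, both $v_\ell$ and $v^0_\ell$ therefore solve equations of the form

$$
\partial_x^2v=(\nu^2p+q)v,\qquad p=\frac{(1-x)(1+x+2\eta/\nu)}{x^2},\qquad|q|\le\frac C{x^2}, \tag{B1}
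$$

with the same $p$ and with real $q$.

**1. Growth through the barrier.** Fix $r_1>2M$. We claim that, for large $\ell$, both $|v_\ell|$ and $|v^0_\ell|$ increase from $r=r_1$ to $x=1/4$. For $v_\ell^0$ this follows from regularity at the origin and convexity below the turning point.

For $X_\ell$, use the variable $\xi=r_*/4M+\frac12\ln L$. Then

$$
\partial_\xi^2X_\ell=(16M^2V-4\eta^2)X_\ell,\qquad 0\le16M^2V\le4e^{2\xi-1},
$$

and $16M^2V\to4e^{2\xi-1}$ pointwise as $\ell\to\infty$. Apply dominated convergence to the Volterra equation for the ingoing solution. A multiple of $X_\ell$ then converges, with its derivative, to the Bessel function $I_{-2i\eta}(2e^{\xi-1/2})$.

Choose $\xi_0$ so large that the modulus of this function has positive derivative there and $e^{2\xi_0-1}>\eta^2$. For large $\ell$, the point $\xi_0$ lies below $r_1$. The potential has a single maximum, and $V/\omega^2\to16$ at $x=1/4$. So $V>\omega^2$ from $\xi_0$ to $x=1/4$. On that interval

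$$
\partial_{r_*}^2|X_\ell|^2=2|\partial_{r_*}X_\ell|^2+2(V-\omega^2)|X_\ell|^2>0 .
$$

Hence $|X_\ell|$ increases, and so does $|v_\ell|$.

**2. The turning point.** Define $\zeta(x)$ by $\zeta\zeta'^2=p$, with $\zeta(1)=0$ and $\zeta'<0$. Let

$$
U_-=\nu^{1/6}(\zeta/p)^{1/4}{\rm Ai}(\nu^{2/3}\zeta),\qquad
U_+=\nu^{1/6}(\zeta/p)^{1/4}{\rm Bi}(\nu^{2/3}\zeta),
$$

$$
J(x)=\int_{\min(x,1)}^1\sqrt p\,dx',\qquad
\mu_\ell=1+\min\big(\nu^{1/6},|x-1|^{-1/4}\big).
$$

With $\|v\|=|v|+|\partial_\rho v|$, the Airy asymptotics give $\|U_\pm\|\le C\mu_\ell e^{\pm\nu J}$.

Olver's turning-point theorem [19, Ch. 11, Theorem 3.1] provides real solutions $w_\pm$ of Eq. (B1) with

$$
\|w_\pm-U_\pm\|\le C\nu^{-1}\mu_\ell\,e^{\pm\nu J}. \tag{B2}
$$

It requires $p/(1-x)$ to be positive and smooth, and $q$ to be continuous. The constant is uniform if

$$
\int_{1/4}^\infty\Big|\,|p|^{-1/4}\big(|p|^{-1/4}\big)''-\frac{q}{|p|^{1/2}}-\frac{5|p|^{1/2}}{16|\zeta|^3}\Big|\,dx
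$$

is bounded. Here the integrand is $O(|x-1|^{-1/2})$ near $x=1$ and $O(x^{-2})$ at infinity, uniformly for large $\nu$. So Eq. (B2) holds for both equations.

**3. Matching.** Write either of $v_\ell,v^0_\ell$ as $v=\alpha w_-+\beta w_+$. At $x=1/4$ we have $\partial_\rho w_\pm=\mp\sqrt p\,w_\pm[1+O(1/\nu)]$. Step 1 gives, at this point,

$$
0\le\frac{{\rm Re}(\bar v\,\partial_\rho v)}{\sqrt p}
=|\alpha w_-|^2-|\beta w_+|^2+O(1/\nu)\big(|\alpha w_-|+|\beta w_+|\big)^2 .
$$

Thus $|\beta w_+|\le2|\alpha w_-|$ there, and $|\beta/\alpha|\le Ce^{-2\nu J(1/4)}$. It follows that $\|v/\alpha-U_-\|\le C\mu_\ell/\nu$ for $x\ge1/2$.

The incoming amplitude of $v$ is $\lim_{\rho\to\infty}\frac12e^{i\chi}(v+i\partial_\rho v)=(-1)^{\ell+1}$. The same limit for $U_-$ is a number $b_\ell$ of modulus $1/(2\sqrt\pi)$. Hence $\alpha=(-1)^{\ell+1}/b_\ell+O(1/\nu)$ for both equations, and

$$
\|v_\ell\|+\ell\,\|v_\ell-v_\ell^0\|\le C\mu_\ell\qquad(x\ge1/2). \tag{B3}
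$$

For $1/4\le x\le1/2$, the same decomposition gives $\|v\|\le Ce^{-\nu J(1/2)}$. Step 1 extends this bound on $|v|$ down to $r_1$. The equation gives $|\partial_\rho^2v|\le C\ell^2|v|$ there, so interpolation on intervals of fixed length also bounds $\partial_\rho v$ exponentially.

Consequently $|c_\ell|+|c^0_\ell|\le Ce^{-c\ell}$ for $r\ge r_1$ and $x\le1/2$, where the constants now also depend on $r_1$. This proves the convergence stated in Sec. III C. Taking $r_1=4M$ and using $\nu\ge\ell-\eta$ proves the second line of Eq. (20).

**4. The coefficients.** For $x\ge1/2$ we have $1/\rho=O(1/\ell)$ and $L/\rho^2=O(1)$. The factors $D_\ell/(D_\ell-6i\eta)$, $D_\ell/D_\ell^0$, $f$ and $\omega r/\rho$ all equal $1+O(1/\ell)$. Equation (13) becomes

$$
c_\ell=-\tfrac14e^{-i\chi}\big[(L/\rho^2-2)v_\ell+2i\partial_\rho v_\ell\big]+O(\mu_\ell/\ell).
$$

By Eq. (A4) and the Coulomb equation, $(\omega r/\rho)c_\ell^0$ obeys the same formula with $v^0_\ell$. Equation (B3) now gives $|c_\ell|+\ell|\delta_\ell|\le C\mu_\ell$. By step 3, this also holds for $x\le1/2$.

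Finally, the spacing of successive values of $\nu$ is bounded below, and $|x-1|=|\rho-\nu|/\nu$. For every $\rho$, therefore,

$$
\sum_{N\le\ell<2N}\mu_\ell^2\le C\Big(N+N^{1/3}+N^{1/2}\sum_{j=1}^Nj^{-1/2}\Big)\le CN .
$$

This proves the first line of Eq. (20).
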